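\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{prop}[THM]{Proposition}
\newtheorem{fact}[THM]{Fact}
\newtheorem{que}{Question}
\theoremstyle{definition}
\newtheorem{defn}[THM]{Definition}
\newtheorem{cons}[THM]{Construction}
\newtheorem{rmk}[THM]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathcal{P}}
\newcommand\Or{\mathcal{O}}
\newcommand\Fa{\mathcal{F}^{+}}
\newcommand\Fb{\mathcal{F}^{-}}
\newcommand\Fs{\mathcal{F}^{s}}
\newcommand\Fu{\mathcal{F}^{u}}
\newcommand\La{\Lambda^{+}}
\newcommand\Lb{\Lambda^{-}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Reconstruction of pseudo-Anosov flows by counting returns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baik, Wu and Zhao build a $3$-manifold with a reduced pseudo-Anosov flow from a flowable action on the circle, and they recover every orientable transitive pseudo-Anosov flow in this way. We give a short proof of their theorem. Over each point of the associated bifoliated plane we order the group by inclusion of plaques, and the time coordinate of the flow is a weighted count in this order. The construction treats singular and regular leaves alike, and it uses neither transitivity nor orientations. The discreteness condition in the definition of a flowable action must be read as proper discontinuity, which is how the original proof uses it: we show by an example that the theorem fails under the pointwise reading.
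\end{abstract}

\maketitle

\section{Introduction}

A group acting on a space often acts on a boundary at infinity as well, and in favorable cases the second action determines the first. The model is the theorem of Tukia \cite{Tuk}, Gabai \cite{Gab} and Casson--Jungreis \cite{CJ}, which recovers a Fuchsian group from a convergence action on the circle. This paper concerns the analogous problem for pseudo-Anosov flows.

Our $3$-manifolds are Hausdorff, connected and orientable. Pseudo-Anosov flows are smooth in the sense of \cite{AT} and include Anosov flows. A flow is \emph{orientable} when its weak stable foliation is.

For a pseudo-Anosov flow $\phi$ in a closed $3$-manifold $M$, the orbits of the lift of $\phi$ to the universal cover form a plane $\Or(\phi)$ with two singular foliations \cite{FM}. Fenley \cite{Fen} compactified this plane by a circle $S^1_\infty(\phi)$, on which the endpoints of leaves form a stable and an unstable almost lamination, both invariant under $\pi_1(M)$. Now let $\rho$ be an action of a group $G$ on $S^1$ with invariant almost laminations $\La,\Lb$. The pair $(M,\phi)$ \emph{realizes} $\rho$ if $\pi_1(M)\cong G$ and $\rho$ is conjugate to the $\pi_1$-action on $S^1_\infty(\phi)$, by a map taking $\La$ to the stable and $\Lb$ to the unstable almost lamination.

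\begin{que}[\cite{BWZ}]
Which actions are realized, and how is the flow obtained from the action?
\end{que}

Baik, Wu and Zhao \cite{BWZ} address this for \emph{flowable} actions. These have hyperbolic fixed points, cyclic stabilizers, and a discreteness property on the space of pairs of points lying on a common leaf. The flows they obtain are \emph{reduced} pseudo-Anosov flows, for which the metric conditions are dropped and the manifold may be non-compact. Precise definitions are in Section \ref{sec:prelim}.

The discreteness property needs a comment. In \cite{BWZ} it is stated one orbit at a time, but it is used to conclude that a quotient space is a manifold, and this requires proper discontinuity. Barthelm\'e, Fenley and Mann also quote the result with proper discontinuity as its hypothesis \cite[Section 1]{BFM}. We say \emph{properly flowable} for this reading, and we give a new proof of \cite[Theorem 1.1]{BWZ}.

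\begin{THM}\label{main}
Let $\rho$ be a faithful action of a torsion-free group $G$ on $S^1$. Suppose that $\rho$ preserves a bifoliar pair $\La,\Lb$ of orientable almost laminations, together with their orientations.
\begin{enumerate}[(a)]
\item If $\rho$ is properly flowable, then it is realized by an orientable reduced pseudo-Anosov flow $\phi(\rho)$ in an orientable, possibly non-compact, $3$-manifold $M(\rho)$.
\item Suppose that $\rho$ is realized by an orientable pseudo-Anosov flow $\phi_0$, transitive or not, in a closed $3$-manifold $M_0$. Then $\rho$ is properly flowable, $M(\rho)$ is homeomorphic to $M_0$, and $\phi(\rho)$ is orbitally equivalent to $\phi_0$.
\end{enumerate}
\end{THM}

Part (a) covers every flowable action that is properly discontinuous on the space constructed in \cite{BWZ} (Remark \ref{compare}). No proof can cover the pointwise reading, because the statement is then false.

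\begin{prop}\label{counter}
There is an action satisfying the standing assumptions of Theorem \ref{main} which is flowable in the pointwise sense and is not realized by any reduced pseudo-Anosov flow.
\end{prop}

Remark \ref{criterion} says exactly which pointwise flowable actions are realized.

\subsection{Construction of $M(\rho)$ and $\phi(\rho)$}

The action $\rho$ extends to a bifoliated plane $\PP$, and the task is to lift it to a properly discontinuous action on $\PP\times\R$. Given such a lift, the line over $x\in\PP$ would cross the surfaces $g^{-1}(\PP\times\{0\})$ one after another, and this would order the elements $g\in G$. The order can be guessed in the plane. Since the flow contracts stable leaves, $h$ should come after $g$ when $hg^{-1}$ takes the unit stable plaque at $gx$ inside the unit stable plaque at $hx$. We take this as a definition. We then let the time from $1$ to $g$ be a weighted count of the elements between them. The count is a cocycle for formal reasons, and one inequality (Lemma \ref{key}) gives proper discontinuity.

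\subsection{Earlier constructions}

The closest earlier works are \cite{BWZ} and the independent paper \cite{BFM}. Both take as universal cover the space of pairs $(x,y)$ with $y$ ahead of $x$ on an oriented leaf. Without singularities this is visibly $\R^3$, and we claim no simplification in that special case. With singularities it is not a manifold. One has to identify the outgoing prongs equivariantly, and then check the charts and the discreteness for each position of $x$ and $y$ relative to a singularity \cite[Section 5]{BWZ}. These steps have no counterpart below. For part (b), the proof in \cite{BWZ} passes to a fibered manifold by the theorem of Fried and Brunella, which is why it needs transitivity. We use instead the classical device of averaging along orbits \cite{Ghy,Gro}. The resulting Proposition \ref{unique} is a form of Barbot's theorem \cite[Theorem 3.4]{Bar}, and we include its proof.

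Our other ingredients also have precedents. Rectangles are ordered by inclusion in \cite{BI,MT}. Lemma \ref{three} imitates the passage from properness on triples to the convergence property \cite{Bow}. Measuring time by the weight of the past and the future is Geroch's idea in Lorentzian geometry \cite{Ger}. Building a flow from a cocycle is standard; see for instance \cite[Section 6]{Nek}. Blow-ups of Fuchsian actions, as in Proposition \ref{counter}, were used by Kova\v{c}evi\'c \cite{Kov}.

\subsection{The non-orientable case}

The orientations of $\La,\Lb$ are used only to see that $M(\rho)$ and its foliations are orientable. So Theorem \ref{main} holds, with the same proof, for any bifoliar pair and any $\rho$ preserving the orientation of $S^1$. The flows are then not required to be orientable, and M\"obius band leaves are allowed in Definition \ref{reduced}. Under different hypotheses, non-orientable flows in closed manifolds have been reconstructed by Mann--Taylor \cite{MT} through veering triangulations, and in the Anosov case by B\'eguin--Iakovoglou \cite{BI} through Markov partitions. Those papers and \cite{BFM} also obtain expansivity, which Theorem \ref{main}(a) does not assert.

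\subsection{Organization of the paper}

Section \ref{sec:prelim} contains the definitions and the facts we quote. Section \ref{sec:order} constructs the order. Section \ref{sec:flow} turns it into a flow and proves Theorem \ref{main}(a), and Section \ref{sec:unique} proves part (b). Section \ref{sec:hyp}, which the proof does not use, discusses the hypothesis and proves Proposition \ref{counter}. Section \ref{sec:que} poses two questions.

\section{Preliminary}\label{sec:prelim}

\subsection{Bifoliated planes and almost laminations}

A \emph{bifoliated plane} $(\PP,\Fa,\Fb)$ is a plane with two transverse foliations whose singularities are isolated prongs, at most one on each leaf. We write $\lambda_x$ and $\mu_x$ for the leaves of $\Fa$ and $\Fb$ through $x$. A \emph{box} is a product rectangle, or a product polygon around a singularity. We use two standard facts; see \cite{BM} for background.
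\begin{enumerate}
\item[(P1)] Every leaf is a properly embedded line or prong.
\item[(P2)] Every compact connected subset of a leaf of $\Fa$ lies in the interior of a box, and a box meets each leaf in a connected set. In particular, lying on the same leaf of $\Fa$ is a closed relation on a box.
\end{enumerate}

A pair of almost laminations $\La,\Lb$ is \emph{bifoliar} if $S^1$ is the circle at infinity of a bifoliated plane and $\Lambda^\pm$ consists of the pairs of endpoints of the regular leaves, and of the faces of the singular leaves, of $\mathcal F^\pm$. By \cite[Theorem C]{BBM}, this agrees with the list of conditions used as the definition in \cite{BWZ}. An orientation of $\Lambda^\pm$ is an orientation of $\mathcal F^\pm$.

\begin{THM}[{Barthelm\'e--Bonatti--Mann \cite[Theorems C and D]{BBM}}]\label{BBM}
The bifoliated plane inducing a bifoliar pair is unique up to a homeomorphism that is the identity on $S^1$. An action on $S^1$ preserving $\La$ and $\Lb$ extends uniquely to an action on $\PP\cup S^1$ preserving $\Fa$ and $\Fb$.
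\end{THM}

Hence a flow realizes $\rho$ exactly when its orbit space, with the stable and unstable foliations, is equivariantly homeomorphic to $(\PP,\Fa,\Fb)$. From now on we work in $\PP$.

\subsection{Flowable actions}

An element $g$ fixing $x$ \emph{contracts} a leaf through $x$ if $g^n\to x$ uniformly on compact subsets of that leaf as $n\to+\infty$. Put
\[W=\{(x,y)\in\PP\times\PP \mid y\in\lambda_x,\ y\neq x\}.\]

\begin{defn}[{\cite[Section 3]{BWZ}}]
The action is \emph{flowable} if the following hold.
\begin{enumerate}
\item[(A1)] If $g\ne1$ preserves a leaf of $\Fa$ or $\Fb$, then it has a unique fixed point $x$ on that leaf. One of $g,g^{-1}$ contracts $\lambda_x$ and the other contracts $\mu_x$.
\item[(A4)] Point stabilizers are trivial or infinite cyclic, and those of singularities are nontrivial.
\item[(A7)] If $x\ne y$ lie on a leaf of $\Fa$ or $\Fb$, then no sequence $g_n\neq1$ satisfies $g_nx\to x$ and $g_ny\to y$.
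\end{enumerate}
We call it \emph{properly flowable} if moreover $G$ acts properly discontinuously on $W$:
\begin{enumerate}
\item[(A7$'$)] There are no distinct elements $g_n\in G$ and points $w_n\in W$ such that both $w_n$ and $g_nw_n$ converge in $W$.
\end{enumerate}
\end{defn}

\subsection{Reduced pseudo-Anosov flows}

\begin{defn}[{\cite[Definition 2.17]{BWZ}}]\label{reduced}
A flow $\phi$ in a $3$-manifold is a \emph{reduced pseudo-Anosov flow} if there are singular foliations $\Fs,\Fu$, whose leaves are unions of orbits, such that:
\begin{enumerate}[(1)]
\item Away from a locally finite family of closed singular orbits, every point has a flow box in which $\Fs$ and $\Fu$ are the two coordinate foliations containing the flow direction.
\item Every leaf is either a nonsingular plane or, with its oriented orbits, the mapping torus of a homeomorphism $f$ of a line or a prong. Here $f$ preserves the orientation of the line or the cyclic order of the prong. For leaves of $\Fs$ the map $f$ is a contraction, and for leaves of $\Fu$ its inverse is.
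\item The lift of $\phi$ to the universal cover is the translation flow on $\Or(\phi)\times\R$, where $\Or(\phi)\cong\R^2$.
\end{enumerate}
\end{defn}

In \cite{BWZ}, condition (3) is phrased as $\Or(\phi)\cong\R^2$ and used in the form above. Condition (1) is carried over there from closed manifolds, with ``finite'' for ``locally finite''. In any realization the singular orbits correspond to the $G$-orbits of singularities of $\PP$, so their number depends on $\rho$ alone.

\begin{defn}
A \emph{flow extension} of the action on $\PP$ is a free and properly discontinuous action of $G$ on $\PP\times\R$ of the form
\[g(x,t)=(gx,\ t-c(g,x)),\]
where $c$ is continuous in $x$, and $c(g,x)>0$ whenever $g$ fixes $x$ and contracts $\lambda_x$.
\end{defn}

The formula defines an action exactly when $c$ is a \emph{cocycle}, that is, $c(kg,x)=c(k,gx)+c(g,x)$. The following basic properties of pseudo-Anosov flows are needed only for Theorem \ref{main}(b); see \cite{FM,BM,AT}.

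\begin{fact}\label{pA}
Let $\phi_0$ be a pseudo-Anosov flow in a closed $3$-manifold.
\begin{enumerate}[(a)]
\item The lifted flow is the translation flow on $\Or(\phi_0)\times\R$, and $\Or(\phi_0)$ is a bifoliated plane, with the stable foliation as $\Fa$. The $\pi_1$-action satisfies \textup{(A1)} and \textup{(A4)}, and the deck action is a flow extension of it. The flow has a closed orbit.
\item The lifted flow preserves a strong stable foliation, whose leaves project homeomorphically onto the leaves of $\Fa$. The length of a strong stable arc is a locally bounded function of its endpoints. For some $a,b>0$, flowing for time $t\ge0$ multiplies this length by at most $be^{-at}$.
\end{enumerate}
\end{fact}

\section{Ordering the group by plaques}\label{sec:order}

We identify $\PP$ with the Euclidean plane and write $d$ for the distance. A \emph{return sequence} is a sequence $(h_n,x_n)$ in $G\times\PP$ such that the $h_n$ are distinct and both $x_n$ and $h_nx_n$ converge.

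\begin{defn}
A \emph{time order} is a family of strict partial orders $<_x$ on $G$, one for each $x\in\PP$, with the following properties.
\begin{enumerate}
\item[(O1)] The sets $\{x\mid g<_xh\}$ are open, and $g<_xh$ if and only if $gk^{-1}<_{kx}hk^{-1}$.
\item[(O2)] Every return sequence has a subsequence that is positive or negative. Here $(h_n,x_n)$ is \emph{positive} if each $g\in G$ satisfies $g<_{x_n}h_n$ for all large $n$, and \emph{negative} if each $g\in G$ satisfies $h_n<_{x_n}g$ for all large $n$.
\item[(O3)] If $g$ fixes $x$ and contracts $\lambda_x$, then $1<_xg^n$ for all large $n$.
\end{enumerate}
\end{defn}

\begin{prop}\label{order}
If \textup{(A7$'$)} holds, then $G$ is countable and has a time order.
\end{prop}

Let $D(x)$ be the open unit disk about $x$. The \emph{plaque} $T(x)$ is the component of $\lambda_x\cap\overline{D(x)}$ containing $x$. By (P1), it is a compact tree and is not contained in $D(x)$.

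\begin{LEM}\label{limit}
If $x_n\to x$, $y_n\to y$ and $y_n\in T(x_n)$, then $y\in T(x)$.
\end{LEM}

\begin{proof}
A subsequence of $T(x_n)$ has a Hausdorff limit $L$. It is a connected subset of $\overline{D(x)}$ containing $x$ and $y$. By (P2), any two points of $L$ in the interior of one box lie on the same leaf. So each leaf meets $L$ in an open subset of $L$, and hence $L\subset\lambda_x$. Therefore $L\subset T(x)$.
\end{proof}

\begin{LEM}\label{three}
Assume \textup{(A7$'$)}. Every return sequence satisfies
\[\min\{\diam h_nT(x_n),\ \diam h_n^{-1}T(h_nx_n)\}\to0.\]
\end{LEM}

\begin{proof}
Otherwise, along a subsequence, both diameters are at least $4\epsilon$ for some $\epsilon\in(0,\frac12)$. Put $J_n=T(x_n)\cap h_n^{-1}T(h_nx_n)$. Follow an arc from $x_n$ in $h_n^{-1}T(h_nx_n)$ until it first reaches distance $2\epsilon$ from $x_n$. This gives $y_n\in J_n$ with $d(x_n,y_n)=2\epsilon$. Symmetrically, there is $z_n\in J_n$ with $d(h_nx_n,h_nz_n)=2\epsilon$.

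One of the pairs $(x_n,y_n)$, $(x_n,z_n)$, $(y_n,z_n)$ is at distance at least $\epsilon$ both before and after applying $h_n$. Indeed, if the first two fail, then $d(h_nx_n,h_ny_n)<\epsilon$ and $d(x_n,z_n)<\epsilon$, and the third works by the triangle inequality. Call this pair $w_n$. By Lemma \ref{limit}, both $w_n$ and $h_nw_n$ converge in $W$ along a subsequence. This contradicts (A7$'$).
\end{proof}

\begin{proof}[The proof of Proposition \ref{order}]
Fix $w\in W$. If $G$ were uncountable, then $g_nw$ would converge in the separable metric space $W$ for some distinct $g_n$. So $G$ is countable.

Put $T_g(x)=g^{-1}T(gx)$, a subtree of $\lambda_x$ containing $x$, and define
\[g<_xh\quad\Longleftrightarrow\quad h\,T_g(x)\subset D(hx).\]
This relation is irreflexive because $T(gx)\not\subset D(gx)$. By connectedness, $g<_xh$ implies $T_g(x)\subset T_h(x)$, so it is transitive. Equivariance and (O3) are immediate, and Lemma \ref{limit} shows that the set where $g<_xh$ fails is closed.

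For (O2), take a return sequence and put $A_n=T_{h_n}(x_n)$. Suppose that $\diam A_n\to0$ along a subsequence. Then $\diam gA_n\to0$ along it for each $g$, so this subsequence is negative. Otherwise, for each $g$ the diameter of $gA_n$ stays away from $0$. Lemma \ref{three}, applied to $(h_ng^{-1},gx_n)$, then gives $\diam h_nT_g(x_n)\to0$. So the sequence is positive.
\end{proof}

\section{Realizing the flow}\label{sec:flow}

\subsection{From a time order to a flow extension}

\begin{prop}\label{extension}
An action of a countable torsion-free group on $\PP$ with a time order has a flow extension.
\end{prop}

We first replace the order by a continuous function. Let $E(g,h)$ be the closed set of points $y$ at which neither $g<_yh$ nor $h<_yg$. When $g<_xh$, put
\[s_x(g,h)=\min\Big\{1,\ \inf_{y\in E(g,h)}\big(d(gx,gy)+d(hx,hy)\big)\Big\},\]
and otherwise put $s_x(g,h)=0$. The displayed expression is continuous in $x$ and vanishes on $E(g,h)$, which contains the boundary of $\{x\mid g<_xh\}$. So $s_x(g,h)$ is continuous in $x$. By (O1),
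\begin{equation}\label{equiv}
s_{kx}(gk^{-1},hk^{-1})=s_x(g,h).
\end{equation}

\begin{LEM}\label{one}
If $(h_n,x_n)$ is a return sequence and $g<_{x_n}h_n$ for all large $n$, then $s_{x_n}(g,h_n)=1$ for all large $n$.
\end{LEM}

\begin{proof}
Otherwise, for infinitely many $n$ there are $y_n\in E(g,h_n)$ with $gy_n$ and $h_ny_n$ bounded. A subsequence of $(h_n,y_n)$ is then a return sequence violating (O2).
\end{proof}

Next we choose the weights. Write $G$ as an increasing union of finite sets $G_m$ containing $1$, and let $K_m$ be the closed disk of radius $m$ about the origin. Call $h$ \emph{$m$-far at $x$} if either $s_x(g,h)=1$ for all $g\in G_m$, or $h<_xg$ for all $g\in G_m$. Otherwise call $h$ \emph{$m$-near at $x$}.

\begin{LEM}\label{weight}
There are a continuous function $\alpha:\PP\to(0,1]$ and summable functions $b_m:G\to(0,\infty)$ such that $\alpha(hx)\le b_m(h)$ whenever $x\in K_m$ and $h$ is $m$-near at $x$.
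\end{LEM}

\begin{proof}
Let $H_m$ be the set of $h$ that are $m$-near at some $x$ with $x,hx\in K_m$. It is finite by (O2) and Lemma \ref{one}. Fix a summable $b:G\to(0,\infty)$. Choose $\alpha$ so that, for each $j\geq 2$, we have $\alpha\le b(h)$ on $K_j- K_{j-1}$ for all $h\in H_j$.

Suppose that $h\notin H_m$ is $m$-near at $x\in K_m$. Then $hx\in K_j- K_{j-1}$ for some $j>m$. As $h$ is also $j$-near at $x$, it lies in $H_j$, and so $\alpha(hx)\le b(h)$. Take $b_m=1$ on $H_m$ and $b_m=b$ elsewhere.
\end{proof}

\begin{cons}\label{cons}
Define
\begin{gather*}
c(g,x)=\sum_{h\in G}\alpha(hx)\big(s_x(1,h)-s_x(g,h)\big),\\
\tau^+(x)=\sum_{h\in G}\alpha(hx)\,s_x(1,h),\qquad
\tau^-(x)=\sum_{h\in G}\alpha(hx)\big(1-s_x(1,h)\big),\\
N=\{(x,t)\in\PP\times\R\mid -\tau^-(x)<t<\tau^+(x)\}.
\end{gather*}
The numbers $\tau^\pm(x)\in[0,\infty]$ are the total weights of the future and the past.
\end{cons}

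For $g\in G_m$ and $x\in K_m$, only $m$-near elements contribute to $c(g,x)$. By Lemma \ref{weight}, that series converges absolutely and locally uniformly, so $c$ is continuous. Reindexing by \eqref{equiv} gives
\[c(k,gx)=\sum_{h}\alpha(hx)\big(s_x(g,h)-s_x(kg,h)\big)=c(kg,x)-c(g,x),\]
and in the same way $\tau^\pm(gx)=\tau^\pm(x)\mp c(g,x)$. Therefore $g(x,t)=(gx,t-c(g,x))$ defines an action of $G$ on $N$. The functions $\tau^\pm$ are lower semicontinuous, so $N$ is open. The term $h=1$ gives $\tau^-\ge\alpha$, so $N$ contains the graph of $-\alpha/2$.

\begin{LEM}\label{key}
Let $(g_n,x_n)$ be a positive return sequence with $x_n\to x$ and $g_nx_n\to x'$. Then
\[\liminf_{n\to\infty}c(g_n,x_n)\ge\tau^+(x)+\tau^-(x').\]
\end{LEM}

\begin{proof}
Let $a_n(h)=\alpha(hx_n)\big(s_{x_n}(1,h)-s_{x_n}(g_n,h)\big)$ be the terms of $c(g_n,x_n)$. We may assume that $1<_{x_n}g_n$ and $x_n\in K_m$ for all $n$.

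Fix $h$. For large $n$ we have $h<_{x_n}g_n$, and so $s_{x_n}(g_n,h)=0$. Thus
\[a_n(h)\to\alpha(hx)\,s_x(1,h).\]

The return sequence $(g_n^{-1},g_nx_n)$ satisfies $g_n^{-1}<_{g_nx_n}1$, so it has no positive subsequence. By (O2), applied to each of its subsequences, it is negative. For large $n$ this gives $g_n^{-1}<_{g_nx_n}h$, that is, $1<_{x_n}hg_n$. By Lemma \ref{one} and \eqref{equiv},
\[a_n(hg_n)\to\alpha(hx')\big(1-s_{x'}(1,h)\big).\]

Finally, suppose that $a_n(h)<0$ for some $n$ and $h$. Then $s_{x_n}(1,h)<1$ and $1<_{x_n}g_n<_{x_n}h$, so $h$ is $m$-near at $x_n$. Hence $a_n(h)\ge-b_m(h)$ always.

If $F\subset G$ is finite, then $F$ and $Fg_n$ are disjoint for large $n$, and
\[c(g_n,x_n)\ge\sum_{h\in F}a_n(h)+\sum_{h\in F}a_n(hg_n)-\sum_{h\notin F}b_m(h).\]
Let $n\to\infty$, and then let $F$ exhaust $G$.
\end{proof}

\begin{proof}[The proof of Proposition \ref{extension}]
Suppose that $(x_n,t_n)\to(x,t)$ and $g_n(x_n,t_n)\to(x',t')$ in $N$, with the $g_n$ distinct. By (O1) and (O2), after passing to a subsequence and possibly exchanging the two sequences, $(g_n,x_n)$ is positive. But
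\[c(g_n,x_n)\to t-t'<\tau^+(x)+\tau^-(x'),\]
contrary to Lemma \ref{key}. So $G$ acts properly discontinuously on $N$. It acts freely because it is torsion-free.

If $g$ fixes $x$ and contracts $\lambda_x$, then $(g^n,x)$ has a positive subsequence by (O2) and (O3). Since $c(g^n,x)=n\,c(g,x)$ and $\tau^-(x)>0$, Lemma \ref{key} gives $c(g,x)>0$.

It remains to stretch $N$ onto $\PP\times\R$. The function
\[\delta(x,t)=\min\{1,\ \tau^+(x)-t,\ t+\tau^-(x)\}\]
on $N$ is positive, lower semicontinuous and $G$-invariant. A partition of unity on the manifold $N/G$ gives a continuous invariant function $v$ with $0<v\le\delta$. Put
\[\theta(x,t)=\int_{-\alpha(x)/2}^{t}\frac{du}{v(x,u)}.\]
The integral diverges at both ends of each vertical interval of $N$. So $(x,t)\mapsto(x,\theta(x,t))$ is a homeomorphism $N\to\PP\times\R$, increasing in $t$. Since $v$ is invariant, $\theta(g(x,t))-\theta(x,t)$ does not depend on $t$. In the coordinates $(x,\theta)$, the action is therefore a flow extension.
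\end{proof}

\subsection{The quotient flow}

\begin{prop}\label{quotient}
Suppose that the action on $\PP$ satisfies \textup{(A1)} and \textup{(A4)} and preserves orientations of $\Fa$ and $\Fb$. For any flow extension, $M=(\PP\times\R)/G$ is an orientable $3$-manifold, and translation in $t$ induces an orientable reduced pseudo-Anosov flow realizing the action.
\end{prop}

\begin{proof}
The universal cover of $M$ is $\PP\times\R$, the deck group is $G$, and the orbit space is $\PP$. The products $\Fa\times\R$ and $\Fb\times\R$ descend to singular foliations $\Fs$ and $\Fu$. These and $M$ inherit orientations. Small product rectangles times short intervals are flow boxes. The singular orbits form a locally finite family, and they are closed by (A4). Only condition (2) of Definition \ref{reduced} remains. We check it for $\Fs$; for $\Fu$, reverse time and use (A1).

A leaf of $\Fs$ has the form $(\lambda\times\R)/H$, where $H$ is the stabilizer of a leaf $\lambda$ of $\Fa$. If $H$ is trivial, then $\lambda$ is nonsingular by (A4), and the leaf is a plane. Otherwise some $g\in H$ contracts $\lambda$ to a point $x$. Let $k\in H-\{1\}$, with fixed point $y\in\lambda$. As $c(k,y)\ne0$, there are integers $j_n$ for which
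\[c(g^nk^{j_n},y)=c(g^n,y)+j_n\,c(k,y),\qquad n\geq 0,\]
is bounded. The points $g^nk^{j_n}(y,0)$ then lie in a compact set, so there are finitely many of them. Thus $\{g^ny\}_{n\geq 0}$ is finite, which forces $y=x$. Hence $H$ is the stabilizer of $x$, and by (A4) we may take $g$ to be its generator.

For $y\in\lambda$ put
\[r(y)=\max\{c(g,y),\tfrac12c(g,x)\},\qquad
\beta(y)=\sum_{n\ge0}\big(c(g,g^ny)-r(g^ny)\big).\]
The sum is locally finite because $r=c(g,\cdot)$ near $x$. In the coordinate $u=t-\beta(y)$, the element $g$ acts on $\lambda\times\R$ by $(y,u)\mapsto(gy,u-r(y))$. Since $r$ has a positive lower bound, $\{0\le u\le r(y)\}$ is a fundamental domain, and $(y,r(y))$ is glued to $(gy,0)$. So the leaf is the mapping torus of the contraction $g|_\lambda$. This map preserves the orientation or the cyclic order as required, because $g$ preserves the orientations of $\Fa$ and $\PP$.
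\end{proof}

\begin{proof}[The proof of Theorem \ref{main}(a)]
Extend $\rho$ to $\PP$ by Theorem \ref{BBM}. Propositions \ref{order} and \ref{extension} give a flow extension. Let $(M(\rho),\phi(\rho))$ be its quotient, and apply Proposition \ref{quotient}.
\end{proof}

\section{Recovering a given pseudo-Anosov flow}\label{sec:unique}

\begin{LEM}\label{necessary}
The $\pi_1$-action of a pseudo-Anosov flow in a closed $3$-manifold is properly flowable.
\end{LEM}

\begin{proof}
Let $c_0$ be the cocycle of the deck action. Suppose that $(x_n,y_n)\to(x,y)$ and $(g_nx_n,g_ny_n)\to(x',y')$ in $W$, with the $g_n$ distinct. Put $t_n=c_0(g_n,x_n)$, so that $g_n(x_n,t_n)=(g_nx_n,0)$. The deck action is properly discontinuous, so $|t_n|\to\infty$. After passing to a subsequence and possibly exchanging the two sequences, $t_n\to+\infty$.

By Fact \ref{pA}(b), the strong stable arcs from $(x_n,0)$ to the orbits over $y_n$ have bounded length. Flow them for time $t_n$ and apply the isometry $g_n$. The new arcs join $(g_nx_n,0)$ to the orbits over $g_ny_n$, and their lengths tend to $0$. So $x'=y'$, a contradiction. This proves (A7$'$).

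Properties (A1) and (A4) are in Fact \ref{pA}(a). Together, (A1) and (A7$'$) give (A7) for $\Fa$, and reversing the flow gives it for $\Fb$.
\end{proof}

\begin{prop}\label{unique}
Let $c_0,c_1$ be the cocycles of two flow extensions of one action on $\PP$. Suppose that the first extension is cocompact, and that some element fixes a point $x$ and contracts $\lambda_x$. Then the extensions are conjugate by a homeomorphism $(x,t)\mapsto(x,F(x,t))$ with $F$ increasing in $t$.
\end{prop}

\begin{proof}
We write $gp$ for the first action on a point $p=(x,t)$. Choose a continuous $\chi\ge0$ on $\PP\times\R$, with compact support $C$, such that $\sum_g\chi(gp)=1$ for all $p$. Put $f(p)=\sum_g\chi(gp)\,c_1(g,x)$. The cocycle identity gives
\begin{equation}\label{feq}
f(kp)=f(p)-c_1(k,x).
\end{equation}
In other words, $\Phi(x,t)=(x,f(x,t))$ intertwines the two actions.

We claim that for some $\ell>0$ the invariant function $f(x,t+\ell)-f(x,t)$ has no zero. Otherwise there are $(x_n,t_n)\in C$ with $\Phi(x_n,t_n+n)=\Phi(x_n,t_n)$. Choose $g_n$ with $g_n(x_n,t_n+n)\in C$. There are infinitely many different $g_n$, and under the second action each takes a point of $\Phi(C)$ into $\Phi(C)$. This contradicts proper discontinuity.

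Now put $F(x,t)=\frac1\ell\int_0^\ell f(x,t+u)\,du$. This function also satisfies \eqref{feq}, and
\[\partial_tF(x,t)=\frac{f(x,t+\ell)-f(x,t)}{\ell}\]
descends to a nowhere vanishing continuous function on a compact connected manifold. So $\partial_tF$ has constant sign and is bounded away from $0$. Hence $(x,t)\mapsto(x,F(x,t))$ is a homeomorphism conjugating the actions. If $g$ fixes $x$ and contracts $\lambda_x$, then $F(x,t-c_0(g,x))=F(x,t)-c_1(g,x)$ with both $c_i(g,x)>0$. Therefore $F$ is increasing.
\end{proof}

\begin{proof}[The proof of Theorem \ref{main}(b)]
By Theorem \ref{BBM}, we may identify $\PP$ with $\Or(\phi_0)$ equivariantly. By Lemma \ref{necessary}, $\rho$ is properly flowable. Since $\phi_0$ has a closed orbit, Proposition \ref{unique} applies to the deck action for $M_0$ and the flow extension defining $M(\rho)$. The conjugacy descends to a homeomorphism $M_0\to M(\rho)$ taking oriented orbits to oriented orbits.
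\end{proof}

\section{The discreteness hypothesis}\label{sec:hyp}

\subsection{A flowable action with no realization}

\begin{proof}[The proof of Proposition \ref{counter}]
Let $S$ be a closed oriented hyperbolic surface. The group $\pi_1(S)$ acts on $\partial\mathbb H^2=\R/\Z$, and the group of all lifts to $\R$ is the torsion-free group $G=\pi_1(T^1S)$. Choose a free orbit in the circle and blow up each of its points to an interval, as in Denjoy's construction. Lifting gives a new action of $G$ on $\R$ commuting with $u\mapsto u+1$. There is a monotone semiconjugacy $q$ from the new action to the old one, with $q(u+1)=q(u)+1$. The inserted intervals have trivial stabilizers. Use the new action diagonally on
\[\PP=\{(u,v)\in\R^2\mid u<v<u+1\},\]
with its vertical and horizontal foliations. These induce a bifoliar pair of laminations without gaps. The action on the circle at infinity is faithful and preserves their orientations.

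We check that it is flowable. If $g\ne1$ has a fixed point in $\R$, then it lifts a hyperbolic element, and its fixed points avoid the inserted intervals. They alternate between attracting and repelling, with two in each period. This gives (A1). Point stabilizers of the old action are cyclic, which gives (A4).

If (A7) failed, there would be points $u<v<w<u+1$ and elements $g_n\ne1$ converging to the identity at these four points. If two of the four lie in one inserted interval $I$, then $g_nI$ meets $I$ for large $n$, so $g_n=1$. Otherwise $q(u)<q(v)<q(w)<q(u)+1$. This is impossible as well, since the old action on such triples is the deck action on the universal cover of $T^1S$.

Suppose that $(M,\phi)$ realizes the action, so that $M=(\PP\times\R)/G$.\footnote{Here the product structure also follows from the bare assumption $\Or(\phi)\cong\R^2$. No lifted orbit is a circle, since its neighbors would spiral onto it and $\Or(\phi)$ is Hausdorff. An open transverse interval in a flow box maps to the leaf space $\R$ by a continuous open map, hence injectively. So a lifted orbit crosses an open flow box at most once, and the universal cover is a principal $\R$-bundle over $\PP$.} Consider
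\[\PP_0=\{(u,v)\mid q(u)<q(v)<q(u)+1\}\subset\PP.\]
This set is open and invariant. It is contractible, since it meets every vertical line in a nonempty interval. So $U=(\PP_0\times\R)/G$ is an aspherical open submanifold of $M$ with fundamental group $G$. Then $H_3(U;\Z)\cong H_3(T^1S;\Z)\ne0$, so $U$ is compact, and hence $U=M$. But $\PP_0\ne\PP$, because $\PP_0$ omits the pairs $u<v$ lying in one inserted interval. This is a contradiction.
\end{proof}

\subsection{Which actions are covered}

\begin{rmk}\label{compare}
The space $N(\rho)$ of \cite{BWZ} is an equivariant quotient of a closed subset $W'\subset W$. This subset consists of the pairs joined by a positively oriented arc in a regular leaf or in a face of a singular leaf. If a flowable action is properly discontinuous on $N(\rho)$, then it is properly flowable.

Indeed, the action on $W'$ is then properly discontinuous. So in a sequence $g_n,(x_n,y_n)$ violating (A7$'$), neither $(x_n,y_n)$ nor $(y_n,x_n)$ lies in $W'$ for large $n$. The arc from $x_n$ to $y_n$ therefore contains a singularity $p_n$. By (P2), both $p_n$ and $g_np_n$ are bounded, so we may assume that they are constant. By (A4), $g_n=g_1k^{j_n}$ with $k$ fixing $p_1$ and $|j_n|\to\infty$. By (A1), along a subsequence $k^{j_n}$ either collapses the pair $(x_n,y_n)$ to $p_1$ or sends one of its points to infinity. Both contradict the convergence of $(g_nx_n,g_ny_n)$ in $W$.
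\end{rmk}

\begin{rmk}\label{criterion}
Under the standing assumptions of Theorem \ref{main}, a pointwise flowable action is realized by a reduced pseudo-Anosov flow if and only if it has a time order. Property (A7) makes $G$ countable, so sufficiency follows from Propositions \ref{extension} and \ref{quotient}. Conversely, a realization gives a flow extension, and then the relation $c(g,x)<c(h,x)$ is a time order. Thus Construction \ref{cons} applies to every flowable action that can be realized at all.
\end{rmk}

\section{Further questions}\label{sec:que}

The action in Proposition \ref{counter} has no dense orbit in $\PP$.

\begin{que}
Is a flowable action with a dense orbit in $\PP$ always properly flowable?
\end{que}

For oriented foliations without infinite product regions, the reconstructed flow of \cite{BFM} is expansive.

\begin{que}
Can expansivity be read directly from the order by plaques, with no assumption on orientations?
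\end{que}

\end{document}
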